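\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calV}{{\mathcal V}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\numberwithin{equation}{section}

\title{A short proof of the Balestrieri--Berg theorem on descent for 0-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

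\begin{document}

\begin{abstract}
Balestrieri and Berg proved that, under a hypothesis on Brauer groups, if descent along a torsor combined with the unramified Brauer--Manin obstruction controls the rational points of a variety over all finite extensions of a number field, then it also controls the 0-cycles of every degree. We give a short, self-contained proof, both for the Hasse principle and for weak approximation. It uses no auxiliary fibration over $\PP^1$, moving lemma, Hilbert irreducibility, symmetric products or Suslin homology. The arithmetic step is the choice of one polynomial for each twist, and the geometric step consists of pivoting a curve about one of its points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Descent for rational points.}
Let $X$ be a smooth, proper, geometrically integral variety over a number field $k$, and let $f\colon Y\to X$ be a torsor under a linear algebraic $k$-group $F$, with $Y$ geometrically integral. A finite extension $L/k$ and a class $\tau\in H^1(L,F)$ determine a twist $f^\tau\colon Y^\tau_L\to X_L$. Every $L$-point of $X$ lifts to an $L$-point of some twist \cite[Ch.~2]{Sko01}, so $X(L)$ is contained in
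\[
X(\A_L)^{f,\Br_{nr}}:=\bigcup_{\tau\in H^1(L,F)} f^\tau\left(Y^\tau_L(\A_L)^{\Br_{nr}}\right).
\]
This set can therefore obstruct the Hasse principle or weak approximation on $X_L$.

\subsection{Descent for 0-cycles.}
The Brauer--Manin obstruction was carried over to 0-cycles in \cite{CT95}, and descent was carried over by Balestrieri and Berg in \cite[\S3]{BB22}. For $d\in\Z$, their set $Z_0^d(X_{\A_k})^{f,\Br_{nr}}$ consists of the families $(z_v)_{v\in\Omega_k}$ of the form
\begin{equation}\label{eq:def}
z_v=\sum_{i\in I}\ \sum_{u\in\Omega_{K_i}:\,u\mid v} N_{K_{i,u}/k_v}\, f^{\tau_i}_*(z_{i,u}),
\qquad\text{with}\quad \sum_{i\in I}[K_i:k]\,\Delta_i=d.
\end{equation}
Here $I$ is finite, $K_i/k$ is a finite extension, $\tau_i\in H^1(K_i,F)$, and $(z_{i,u})_u$ is an adelic 0-cycle of degree $\Delta_i\in\Z$ on $Y^{\tau_i}_{K_i}$ that is orthogonal to $\Br_{nr}(Y^{\tau_i}_{K_i})$. (In \cite{BB22} the pairs $(K_i,\tau_i)$ are distinct. Allowing repetitions gives the same set, since cycles on the same twist can be added.)

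The resulting obstruction is called \emph{$f$-descent with unramified Brauer obstruction}. It is \emph{the only one to the Hasse principle} for 0-cycles of degree $d$ if $Z_0^d(X_{\A_k})^{f,\Br_{nr}}\neq\emptyset$ implies $Z_0^d(X)\neq\emptyset$. It is \emph{the only one to weak approximation} if, for every $(z_v)_v$ in this set, every $n\geq1$ and every finite $S\subset\Omega_k$, some $z\in Z_0^d(X)$ has the same class as $z_v$ in $\CH_0(X_{k_v})/n$ for all $v\in S$. The definition in \cite{BB22} is phrased with Suslin homology, which for the proper variety $X$ is the Chow group.

\subsection{Main results}
The purpose of this paper is to give a simple proof of \cite[Theorem~5.1]{BB22}, which extends to torsors a theorem of Liang \cite[Theorem~3.2.1]{Lia13}.

\begin{thm*}[Theorem \ref{thm:main}]
Let $f\colon Y\to X$ be as above. Suppose that
\begin{enumerate}[label=(\roman*)]
\item for each finite $K/k$ and each $\tau\in H^1(K,F)$, the group $\Br_{nr}(Y^\tau_K)/\Br_0(Y^\tau_K)$ is finite, and there is a finite $K'_\tau/K$ such that this group surjects onto $\Br_{nr}(Y^\tau_L)/\Br_0(Y^\tau_L)$ whenever $L/K$ is finite and linearly disjoint from $K'_\tau$;
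\item for each finite $L/k$ with $X(\A_L)^{f,\Br_{nr}}\neq\emptyset$, the set $X(L)$ is non-empty (respectively, its closure in $X(\A_L)$ contains $X(\A_L)^{f,\Br_{nr}}$).
\end{enumerate}
Then, for 0-cycles of any degree $d\in\Z$ on $X$, the only obstruction to the Hasse principle (respectively, to weak approximation) is $f$-descent with unramified Brauer obstruction.
\end{thm*}

For weak approximation, the hypothesis in \cite{BB22} is that $X(L)$ is dense in all of $X(\A_L)$ for these fields $L$. This implies our (ii).

The proof in \cite{BB22} applies Liang's fibration argument to each $Y^\tau_K\times\PP^1$. A moving lemma puts the local cycles in general position, a Hilbert irreducibility theorem for 0-cycles selects a closed point of $\PP^1$, and the cycles are then moved into the fibre above it. All this motion takes place on a variety that need not be proper, so its effect is measured in Suslin homology. This requires a continuity theorem on symmetric products, due to Wittenberg \cite[Propositions~4.6 and~4.7]{BB22}, which is proved by induction on the dimension, resolution of singularities, and proper base change in relative \'etale cohomology.

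Here nothing is moved on the torsor. The proof has two steps.
\begin{enumerate}
\item In \S\ref{sec:adelic} we replace an adelic 0-cycle on a twist by an adelic point over a finite extension. At the places of interest the two agree modulo $n$ \emph{as cycles}, and such a congruence can be pushed forward to $X$ whether or not $f$ is proper.
\item The only approximation left is that of a point on the proper variety $X$. In \S\ref{sec:chow} we show directly that nearby points have the same class in $\CH_0/n$.
\end{enumerate}
The theorem follows in \S\ref{sec:main}. In \S\ref{sec:tori} we apply the first step to torsors under tori.

Both steps owe much to earlier work. Making the local cycles effective of a common degree, approximating polynomials with an Eisenstein condition, and correcting the degree by a closed point are all devices from \cite{Lia13}. The closest precedent for \S\ref{sec:adelic} is Balestrieri's recent comparison of connected descent with the Brauer--Manin set \cite[Lemma~3.3 and proof of Theorem~3.4]{Bal26}. There, effective cycles are already realised exactly, by means of \'etale algebras with repeated factors, and the field is obtained from Liang's irreducibility theorem \cite[Proposition~3.3.3]{Lia13}. The passage from density of points over extensions to density of the 0-cycles they generate appears in \cite[Proposition~4.6]{BGN26}. Finally, the statement proved in \S\ref{sec:chow} is the degree one case of Wittenberg's \cite[Lemme~1.8]{Wit12}, and the idea of using a family of curve sections and their Jacobians is his.

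A proof assembled from those sources would still rest on Hilbert irreducibility for 0-cycles and on Wittenberg's continuity theorem. We need neither. For the first, it is enough to impose the Eisenstein condition at a place unramified in $K'_\tau$. For the second, we make all the curves pass through one auxiliary point, and this removes the blow-up, the multisection and the induction from Wittenberg's argument. Beyond basic facts on cycles and Brauer groups, we use only the Lang--Weil estimates, the inverse function theorem, Bertini's theorems and Jacobians of smooth curves.

\subsection{Notation and terminology}
Varieties are separated and of finite type over a field. The set of places of a number field $K$ is $\Omega_K$. For a smooth, geometrically integral $K$-variety $V$, we have torsion groups $\Br_0(V)\subset\Br_{nr}(V)\subset\Br(V)$, the first being the image of $\Br(K)$ and the second the unramified Brauer group \cite[Ch.~6]{CTS21}.

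We write $Z_0(V)$ for the group of 0-cycles, $Z_0^\Delta(V)$ for the set of those of degree $\Delta$, and $N_{E/K}\colon Z_0(V_E)\to Z_0(V)$ for the pushforward attached to a finite extension $E/K$. A point $y\in V(E)$ whose image is the closed point $P$ defines the cycle
\[
[y]_K:=y_*[\Spec E]=[E:K(P)]\,P\in Z_0(V),
\]
of degree $[E:K]$. We use the same notation over local fields. Since pushforward is functorial, $g_*[y]_K=[g(y)]_K$ for any morphism $g$ of $K$-varieties, and $N_{M/K}[y]_M=[y]_K$ for $K\subset M\subset E$. If $L/K$ is finite and $x\in V(L)$ has images $x_w\in V(L_w)$, then the decomposition $L\otimes_KK_v=\prod_{w\mid v}L_w$ gives
\begin{equation}\label{eq:basechange}
([x]_K)_{K_v}=\sum_{w\mid v}[x_w]_{K_v}.
\end{equation}

For $\beta\in\Br(V)$ and a closed point $P$ of $V_{K_v}$, put $\langle P,\beta\rangle_v:=\inv_v\cores_{K_v(P)/K_v}\beta(P)$, and extend linearly. Corestriction preserves local invariants and restriction multiplies them by the degree. Hence, for $E/K_v$ finite and $y\in V(E)$,
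\begin{equation}\label{eq:inv}
\langle [y]_{K_v},\beta\rangle_v=\inv_E\beta(y).
\end{equation}
An \emph{adelic 0-cycle} of degree $\Delta$ is a family of cycles $z_v\in Z_0^\Delta(V_{K_v})$, almost all of which are supported on integral points of a fixed model of $V$. These form the set $Z_0^\Delta(V_{\A_K})$. For such a family, $\langle z_v,\beta\rangle_v=0$ for almost all $v$, and the family is \emph{orthogonal} to $\beta$ if $\sum_v\langle z_v,\beta\rangle_v=0$. A superscript $\Br_{nr}$ denotes orthogonality to the whole unramified Brauer group over the number field in question.

\section{From adelic 0-cycles to adelic points}\label{sec:adelic}

In this section $K$ is a number field and $V$ is a smooth, geometrically integral $K$-variety, not necessarily proper. An effective 0-cycle on $V_{K_v}$ gives a point of $V$ with values in an \'etale $K_v$-algebra. We begin with the classical fact that finitely many such algebras, of the same degree, come from one number field.

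\begin{lemma}\label{lem:field}
Let $K'/K$ be a finite extension, let $S\subset\Omega_K$ be finite, and let $e\geq1$. For $v\in S$, let $A_v$ be an \'etale $K_v$-algebra of degree $e$. Then there is a field extension $L/K$ of degree $e$, linearly disjoint from $K'$, with $L\otimes_KK_v\simeq A_v$ for all $v\in S$.
\end{lemma}

\begin{proof}
Let $\chi_a\in K_v[t]$ be the characteristic polynomial of $a\in A_v$. If $\chi_a$ is separable, then $K_v[t]/(\chi_a)\simeq A_v$. Over $\overline{K_v}$ the map $a\mapsto\chi_a$ becomes $(a_1,\dots,a_e)\mapsto\prod_j(t-a_j)$, which is \'etale on the dense open set where the $a_j$ are distinct. By the inverse function theorem, the separable $\chi_a$ therefore form a non-empty open subset of the space of monic polynomials of degree $e$ over $K_v$.

Choose a finite place $v_0\notin S$ that is unramified in $K'$. The Eisenstein polynomials of degree $e$ over $K_{v_0}$ also form a non-empty open set. By weak approximation in $K$, some monic $g\in K[t]$ of degree $e$ lies in all these open sets. It is still Eisenstein at a place of $K'$ above $v_0$, so it is irreducible over $K'$. Take $L:=K[t]/(g)$.
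\end{proof}

\begin{defn}\label{def:star}
We say that $V$ \emph{satisfies $(\ast)$} if $\Br_{nr}(V)/\Br_0(V)$ is finite and there is a finite extension $K'/K$ such that this group surjects onto $\Br_{nr}(V_L)/\Br_0(V_L)$ for every finite $L/K$ linearly disjoint from $K'$.
\end{defn}

\begin{prop}\label{prop:adelic}
Suppose that $V$ satisfies $(\ast)$. Let $(z_v)_v\in Z_0^\Delta(V_{\A_K})^{\Br_{nr}}$, let $m\geq1$, and let $S\subset\Omega_K$ be finite. Then there are a finite extension $L/K$ with $[L:K]\equiv\Delta\pmod m$ and a point $(y_w)_w\in V(\A_L)^{\Br_{nr}}$ such that
\[
\sum_{w\mid v}[y_w]_{K_v}\equiv z_v \pmod{mZ_0(V_{K_v})}\qquad\text{for all }v\in S.
\]
\end{prop}

\begin{proof}
Let $K'$ be as in $(\ast)$, and let $B\subset\Br_{nr}(V)$ be a finite set of representatives modulo $\Br_0(V)$. Replacing $m$ by a multiple, we may assume that $m$ kills $B$. Enlarging $S$, we may assume that it contains the infinite places, that the elements of $B$ extend to a smooth model $\calV$ of $V$ over $\calO_{K,S}$, and that for $v\notin S$ we have $\langle z_v,\beta\rangle_v=0$ for all $\beta\in B$ and $\calV(\calO_v)\neq\emptyset$. The last condition holds for almost all $v$ by the Lang--Weil estimates and Hensel's lemma \cite[\S7.7]{Poo17}.

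For each $v\in S$, choose an effective 0-cycle $c_v\neq0$ on $V_{K_v}$ such that $z_v+c_v$ is effective. After passing to positive multiples, the $c_v$ all have the same degree $c>|\Delta|$. Then $z_v+mc_v$ is effective of degree $e:=\Delta+mc\geq1$. Write it as a sum $\sum_jP_{v,j}$ of closed points, with repetitions allowed. Lemma~\ref{lem:field} gives an extension $L/K$ of degree $e$, linearly disjoint from $K'$, and isomorphisms of $K_v$-algebras
\[
\prod_{w\mid v}L_w\simeq\prod_jK_v(P_{v,j})\qquad(v\in S).
\]
Such an isomorphism matches the factors on the two sides. It thus turns the $P_{v,j}$ into points $y_w\in V(L_w)$ with
\[
\sum_{w\mid v}[y_w]_{K_v}=z_v+mc_v .
\]
For $w$ not above $S$, take any $y_w\in\calV(\calO_w)$. Then $(y_w)_w\in V(\A_L)$.

It remains to check orthogonality. Let $\beta\in B$. The places not above $S$ contribute nothing, because $\Br(\calO_w)=0$. By \eqref{eq:inv} and $m\beta=0$,
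\[
\sum_{w\in\Omega_L}\inv_w\beta(y_w)=\sum_{v\in S}\langle z_v+mc_v,\beta\rangle_v=\sum_{v\in\Omega_K}\langle z_v,\beta\rangle_v=0 .
\]
Every adelic point is orthogonal to $\Br_0(V_L)$, by global reciprocity. By $(\ast)$, this group and the image of $B$ generate $\Br_{nr}(V_L)$.
\end{proof}

\section{Nearby points in the Chow group}\label{sec:chow}

We now prove the one continuity statement that we need. It plays no role for the Hasse principle. Let $E$ be a local field of characteristic $0$, possibly archimedean. We use two standard facts.
\begin{enumerate}[label=(\alph*)]
\item \emph{Curve sections.} Let $X'\subset\PP^M_E$ be a normal, geometrically integral projective variety of dimension $r\geq1$, and let $x\in X'(E)$ be a smooth point. Then $r-1$ general hyperplanes through $x$ meet $X'$ transversally and only at smooth points. Indeed, $x$ is the only base point of these hyperplanes, so their intersection avoids the singular locus, which has dimension at most $r-2$. Transversality holds away from $x$ by Bertini's theorem \cite[III.10.9 and III.10.9.2]{Har77}, and at $x$ by linear algebra. Moreover, the intersection of $X'$ with any $r-1$ hyperplanes is geometrically connected \cite[Theorem~2.1]{FL81}.
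\item \emph{Jacobians.} If $\calC\to H$ is a smooth projective family of geometrically connected curves over an $E$-variety, then $J:=\Pic^0_{\calC/H}$ is an abelian scheme, and multiplication by $n\geq1$ on $J$ is \'etale. If $h\in H(E)$ and the fibre $C_h$ has an $E$-point, then $J_h(E)=\Pic^0(C_h)$. See \cite[9.4/4, 7.3/2 and 8.1/4]{BLR90}.
\end{enumerate}
On a curve, the next result follows at once from (b). In general we draw a curve through the given point $x$, choose a second point $q$ on it close to $x$, and pivot the curve about $q$ so that it sweeps out a neighbourhood of $x$.

\begin{prop}\label{prop:chow}
Let $X$ be a smooth, proper, geometrically integral variety over $E$, and let $n\geq1$. Then the map $X(E)\to\CH_0(X)/n$ is locally constant.
\end{prop}

\begin{proof}
We may assume that $r:=\dim X\geq1$. Fix $x\in X(E)$ and an affine open neighbourhood $U$ of $x$. Normalising a projective closure of $U$, we obtain a normal projective variety $X'\subset\PP^M_E$ containing $U$ as a dense open set.

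Let $H$ be the space of $(r-1)$-tuples of linear forms that cut $X'$ transversally and only at smooth points. As $X'$ is proper, $H$ is Zariski open in the affine space of all tuples. By (a), the sections $C_h$ form a smooth projective family $\calC\to H$ of geometrically connected curves, and $x\in C_\ell$ for some $\ell=(\ell_1,\dots,\ell_{r-1})\in H(E)$. Let $J\to H$ be the relative Jacobian, and put
\[
W:=\left\{(h,p,q)\in(\calC\times_H\calC)(E)\ :\ p-q\in nJ_h(E)\right\}.
\]
Multiplication by $n$ on $J$ is \'etale, so its image on $E$-points is open. The set $W$ is the preimage of this image under the difference morphism $\calC\times_H\calC\to J$. Hence $W$ is open.

If $(h,p,q)\in W$ and $p,q\in U$, then $p$ and $q$ have the same class in $\CH_0(X)/n$. Indeed, $p-q$ is divisible by $n$ in $\Pic(C_h)=\CH_0(C_h)$. Since $X$ is proper, the inclusion $C_h\cap U\to X$ extends to a morphism $C_h\to X$, along which we push forward.

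Now $(\ell,x,x)\in W$, and $x$ is not isolated in $C_\ell(E)$ because $C_\ell$ is a smooth curve. So $(\ell,x,q)\in W$ for some $q\in U(E)$ different from $x$. Choose a linear form $\ell_0$ that vanishes at $q$ but not at $x$. For $p\in U(E)$ near $x$, set
\[
h(p):=\Big(\ell_j-\frac{\ell_j(p)}{\ell_0(p)}\,\ell_0\Big)_{1\leq j\leq r-1}.
\]
These forms vanish at both $p$ and $q$, they depend continuously on $p$, and $h(x)=\ell$. Since $H(E)$ and $W$ are open, we have $(h(p),p,q)\in W$ for all $p$ in a neighbourhood of $x$. All these points $p$ have the same class as $q$.
\end{proof}

\section{From rational points to 0-cycles}\label{sec:main}

We can now prove the theorem of the introduction.

\begin{thm}\label{thm:main}
Let $k$ be a number field, $X$ a smooth, proper, geometrically integral $k$-variety, and $f\colon Y\to X$ a torsor under a linear algebraic $k$-group $F$, with $Y$ geometrically integral. Suppose that
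\begin{enumerate}[label=(\roman*)]
\item $Y^\tau_K$ satisfies $(\ast)$ for each finite $K/k$ and each $\tau\in H^1(K,F)$;
\item for each finite $L/k$ with $X(\A_L)^{f,\Br_{nr}}\neq\emptyset$, the set $X(L)$ is non-empty (respectively, its closure in $X(\A_L)$ contains $X(\A_L)^{f,\Br_{nr}}$).
\end{enumerate}
Then, for 0-cycles of any degree $d\in\Z$ on $X$, the only obstruction to the Hasse principle (respectively, to weak approximation) is $f$-descent with unramified Brauer obstruction.
\end{thm}

\begin{proof}
Take $(z_v)_v\in Z_0^d(X_{\A_k})^{f,\Br_{nr}}$, written as in \eqref{eq:def}. Fix $n\geq1$, a finite set $S\subset\Omega_k$ and a closed point $P\in X$, and put $m:=n\deg P$.

Each $Y_i:=Y^{\tau_i}_{K_i}$ is geometrically isomorphic to $Y$, so it is smooth and geometrically integral. Apply Proposition~\ref{prop:adelic} to $(z_{i,u})_u$, the integer $m$ and the places of $K_i$ above $S$. We obtain an extension $L_i/K_i$ with $[L_i:K_i]\equiv\Delta_i\pmod m$ and a point $(y_{i,w})_w\in Y_i(\A_{L_i})^{\Br_{nr}}$ with
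\begin{equation}\label{eq:cong}
\sum_{w\mid u}[y_{i,w}]_{K_{i,u}}\equiv z_{i,u}\pmod{mZ_0\big((Y_i)_{K_{i,u}}\big)}\qquad\text{for all $u$ above $S$.}
\end{equation}
Twisting commutes with extension of the base field, so $(f^{\tau_i}(y_{i,w}))_w$ lies in $X(\A_{L_i})^{f,\Br_{nr}}$. By (ii), there is a point $x_i\in X(L_i)$. Since $\sum_i[K_i:k]\Delta_i=d$, we have $\sum_i[L_i:k]=d+\lambda m$ for some $\lambda\in\Z$. Therefore
\[
z:=\sum_{i\in I}[x_i]_k-\lambda nP
\]
is a 0-cycle of degree $d$ on $X$. This proves the assertion on the Hasse principle.

For weak approximation, (ii) and Proposition~\ref{prop:chow} allow us to choose $x_i$ so that $x_{i,w}$ and $f^{\tau_i}(y_{i,w})$ have the same class in $\CH_0(X_{L_{i,w}})/n$ for each of the finitely many places $w$ above $S$. The pushforward $N_{L_{i,w}/k_v}$ respects rational equivalence. So, for $v\in S$, we have in $\CH_0(X_{k_v})/n$
\begin{align*}
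z_{k_v}&=\sum_{i}\sum_{w\mid v}[x_{i,w}]_{k_v} &&\text{by \eqref{eq:basechange}}\\
&=\sum_i\sum_{w\mid v}[f^{\tau_i}(y_{i,w})]_{k_v} &&\text{by the choice of the $x_i$}\\
&=\sum_i\sum_{u\mid v}N_{K_{i,u}/k_v}\,f^{\tau_i}_*\Big(\sum_{w\mid u}[y_{i,w}]_{K_{i,u}}\Big) &&\text{by functoriality}\\
&=z_v &&\text{by \eqref{eq:cong} and \eqref{eq:def}.}\qedhere
\end{align*}
\end{proof}

\begin{remark}
In the proof of Proposition~\ref{prop:adelic}, the degree $e$ is chosen without reference to $K'$. Theorem~\ref{thm:main} therefore remains true if the field $K'$ in $(\ast)$ is allowed to depend on $[L:K]$. A hypothesis of this shape is used in \cite[Theorem~1.8]{BGN26}.
\end{remark}

\section{An application to torsors under tori}\label{sec:tori}

Proposition~\ref{prop:adelic} also yields \cite[Theorem~6.12]{BB22}, with a congruence of cycles in place of a congruence of Chow classes. As in \cite{BB22}, the input on rational points is a theorem of Harpaz and Wittenberg \cite[Th\'eor\`eme~2.1]{HW20}. It implies that $X(\A_L)^{\Br}\subset X(\A_L)^{f,\Br_{nr}}$ when $f$ is a torsor under a torus over a smooth, geometrically integral variety $X$.

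\begin{thm}\label{thm:tori}
Let $X$ be a smooth, proper, geometrically integral $k$-variety satisfying $(\ast)$, and let $f\colon Y\to X$ be a torsor under a torus. Given $(z_v)_v\in Z_0^d(X_{\A_k})^{\Br}$, an integer $n\geq1$ and a finite set $S\subset\Omega_k$, there is $(z'_v)_v\in Z_0^d(X_{\A_k})^{f,\Br_{nr}}$ with $z'_v-z_v\in nZ_0(X_{k_v})$ for all $v\in S$.
\end{thm}

\begin{proof}
Fix a closed point $P\in X$. Since $X$ is proper, $\Br_{nr}(X)=\Br(X)$. Apply Proposition~\ref{prop:adelic} to $X$ with $m=n\deg P$. It gives an extension $L/k$ of degree $d+\lambda m$, for some $\lambda\in\Z$, and a point $(x_w)_w\in X(\A_L)^{\Br}$ such that the cycles
\[
z'_v:=\sum_{w\mid v}[x_w]_{k_v}-\lambda nP_{k_v}
\]
have degree $d$ and satisfy the required congruences. By the theorem of Harpaz and Wittenberg, $(x_w)_w$ lifts to a point of $Y^\tau_L(\A_L)^{\Br_{nr}}$ for some $\tau$. The point $P$ lifts to a rational point of a twist over $k(P)$, and this point is orthogonal to the Brauer group by reciprocity. Thus $(z'_v)_v$ has the form \eqref{eq:def}, with two terms of degrees $1$ and $-\lambda n$.
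\end{proof}

\end{document}
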